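\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\begin{document}

\title{Exact high-density amplitudes for the entropy of flexible chains on stripes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider flexible chains of $M$ monomers on a periodic stripe of width $n$. Dantas, de Oliveira and Stilck inferred from numerical data that the entropy has a singularity $-\varphi(1-\rho)\ln(1-\rho)$ at full occupancy, with $\varphi=1/\gcd(n,M)$. We prove that this singularity is present for all $n$ and $M$, as the first term of a convergent expansion, and that $\varphi=k/\gcd(n,M)$. The integer $k$ counts sectors of maximal entropy of the fully packed problem. We prove the conjectured value $k=1$ for all coprime $n$ and $M$, and for every $M$ when $n\le3$. For an infinite chain we prove $\varphi=1$ on all odd widths. When the chains carry conformational energies, $k=2$ also occurs.
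\end{abstract}
\maketitle

\section{Introduction}

Coverings of a lattice by dimers have been studied since the work of Fowler and Rushbrooke on adsorption \cite{fr}. The planar problem is solvable at full occupancy \cite{kast}, but with vacancies one usually relies on expansions or restricted geometries. For stripes of width $n$, Kong \cite{kong} found that the entropy per site at density $\rho\to1$ is
\begin{equation}
s(\rho)=s(1)-\varphi(1-\rho)\ln(1-\rho)+O(1-\rho),
\label{form}
\end{equation}
with $\varphi=1$ for odd $n$ and $\varphi=1/2$ for even $n$.

Dantas, de Oliveira and Stilck \cite{dos} examined flexible chains of $M\le9$ monomers, using the transfer matrix of Ref.~\cite{ds}. Their data fit Eq.~(\ref{form}) with $\varphi=\alpha/M$, where $\alpha$ is the numerator of the reduced fraction $M/n$. Equivalently,
\begin{equation}
\varphi=1/g,\qquad g=\gcd(n,M).
\label{rule}
\end{equation}
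For an infinite chain they observed $\varphi=1$. They offered the rule as an empirical one, and in some cases, such as $n=3$, $M=6$, their data did not reach the asymptotic regime. We know of no later proof of it for any infinite family with $M\ge3$.

Two ideas from other work enter our treatment. The first is that fully packed transfer matrices split into sectors. This is classical for dimers \cite{lieb} and was worked out for rigid trimers in Ref.~\cite{gdj}. Flexible trimers carry a charge modulo 3, whose sectors have been studied numerically \cite{lee,giu}. The second is that the splitting of a degenerate Perron eigenvalue is governed by an optimal cycle of transitions between sectors \cite{abg,lm}. To use this principle one must know all the sectors and the cost of passing between them.

Here we determine both, for all $n$ and $M$. This proves Eq.~(\ref{form}) and shows that $\varphi$ is always an integer multiple of $1/g$. It establishes the rule (\ref{rule}) whenever $g=1$. A comparison of sectors then establishes it for $n=2,3$ and every $M$, including the case $n=3$, $M=6$. We do not settle the rule when both $n\ge4$ and $g>1$. There we reduce it to a comparison of finitely many eigenvalues at full occupancy.

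Section~\ref{tm} sets up the transfer matrix and classifies its sectors. The amplitudes are derived in Sec.~\ref{res}, and Sec.~\ref{con} lists what remains open.

\section{Thermodynamic relations, the transfer matrix and its sectors}
\label{tm}

The stripe has sites $(x,y)$, with $y\in\mathbb Z$ and $x=1,\dots,n$ periodic. We take $n,M\ge2$. For $n=2$, periodicity gives two bonds between the sites of a row. A chain is an unoriented self-avoiding path with $M$ sites, and different chains are disjoint.

Give each vacancy the weight $t=1/z$, where $z$ is the monomer activity. Let $\lambda(t)$ be the growth rate per row of the partition function, and put $p=n^{-1}\ln\lambda$. The vacancy density $\delta=1-\rho$ and the entropy are
\begin{equation}
\delta=t\,p'(t),\qquad s=p(t)-\delta\ln t,
\end{equation}
and $s(1)=p(0)$.

Suppose that $p$ is a convergent power series in $\xi=t^{1/N}$, beginning with $p(0)+c\,\xi^L$, where $c>0$. Then $\delta=\xi^LB(\xi)$, with $B$ analytic and $B(0)>0$. Thus $\delta^{1/L}$ is an analytic coordinate near $\xi=0$, and substitution gives
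\begin{equation}
s=s(1)-\frac NL\,\delta\ln\delta+\delta\,A(\delta^{1/L}),
\label{inv}
\end{equation}
with $A$ analytic at $0$. So $1/\varphi$ is the exponent of $\lambda(t)-\lambda(0)$.

\subsection{Transfer matrix}

Consider a \emph{cut} between two consecutive rows. A \emph{fragment} is a path below the cut with one or two occupied bonds leaving its ends across the cut. Its number of sites plus its number of crossing bonds is at most $M$. A \emph{state} is the collection of fragments at a cut, up to translations and rotations of the stripe.

Adding a row means choosing its occupied horizontal bonds and the occupied bonds above it, so that every component is a vacancy, a complete chain or a fragment. The element $T_{\sigma\sigma'}(t)$ is the sum of $t^v$ over the rows leading from $\sigma$ to $\sigma'$, where $v$ is the number of vacancies in the row. We keep the states that can be reached from the empty one. This matrix records more than that of Refs.~\cite{ds,dos}, but it counts the same configurations.

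The following operation is used repeatedly. Prolong each crossing bond vertically until its fragment has $M$ sites, dividing the missing sites between the two bonds if there are two. This turns every fragment into a chain of its own and leaves no holes. In particular every state leads to the empty one. Hence $T(t)$ is irreducible for $t>0$, with Perron eigenvalue $\lambda(t)$.

\subsection{Sectors}

The \emph{charge} $Q$ of a state is minus the number of sites in its fragments, modulo $g$. A row with $v$ vacancies changes $Q$ to $Q+v$.

If $g$ is even, color the sites by $(-1)^{x+y}$, with $y=0$ just below the cut. Let $F$ be the sum of the colors in the fragments, and call $f=|F|$ the \emph{flux}. A fragment of even size contributes $0$ to $F$. One of odd size contributes the color of a site where it leaves the row $y=0$. Therefore
\[
0\le f\le n/2,\qquad f\equiv Q \pmod 2 .
\]
Full rows and complete chains have color sum zero. So a row with $v$ vacancies changes $f$ by at most $v$.

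A \emph{sector} is a value of $Q$ if $g$ is odd, and an allowed pair $(Q,f)$ if $g$ is even. The sector of the empty state is called \emph{neutral}. A \emph{step} between sectors is
\[
Q\to Q+1\qquad\text{or}\qquad (Q,f)\to(Q+1,f\pm1),
\]
respectively. The sectors before and after a row with $v$ vacancies are joined by a walk of $v$ steps. In particular $T(0)$ is block diagonal in the sectors.

By a \emph{class} we mean a maximal set of states that are mutually connected by vacancy-free rows and carry a cycle. States outside the classes contribute only zero eigenvalues to $T(0)$.

\begin{lemma}\label{class}
Every sector contains exactly one class. For every step $a\to b$, a row with exactly one vacancy leads from the class of $a$ to the class of $b$.
\end{lemma}

\emph{Proof.} Call a state \emph{straight} if it arises by stacking vertical chains in every column without gaps. It is specified by the heights $h_x$, modulo $M$, at which these chains end. Its charge is $\sum_xh_x$, and for even $g$ we have $F=\sum(-1)^x$, summed over the columns with $h_x$ odd.

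Every state leads to a straight one without vacancies: prolong its fragments and stack vertical chains on top.

Conversely, let $\sigma$ lie on a vacancy-free cycle. Repeating the cycle gives a full covering of the stripe. Discard everything below a second cut, $M$ rows under that of $\sigma$. Prolong the severed pieces downwards to complete chains, and stack vertical chains beneath them. The state $\sigma$ is unchanged, and it is now reached from a straight state.

It remains to connect the straight states of one sector. Stacking lets us raise any height by $M$. Take neighboring columns with heights $a,b$, and suppose $a\not\equiv b+1$. We can arrange that $1\le b+1-a\le M-1$. Insert a chain that climbs the first column from $a+1$ to $b+1$, crosses to the second column, and climbs until it has $M$ sites. Modulo $M$ this performs
\begin{equation}
(a,b)\to(b+1,a-1).
\label{move}
\end{equation}
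For $a\equiv b+1$ the move is the identity, so it is always available. Its mirror image is $(a,b)\to(b-1,a+1)$. Composing the two in either order gives
\begin{equation}
(a,b)\to(a\pm2,b\mp2).
\label{two}
\end{equation}

Let $h,h'$ lie in the same sector. Advancing the cut by one row changes $\sum h_x$ by $-n$, so we may assume $\sum h_x\equiv\sum h'_x\pmod M$. If $M$ is odd, then $2$ is invertible modulo $M$, and the moves (\ref{two}) transform $h$ into $h'$.

If $M$ is even, put $\eta_x=h_x+x \bmod 2$. On columns $x,x+1\le n$, the move (\ref{move}) exchanges $\eta_x$ and $\eta_{x+1}$. There are two cases.
\begin{itemize}
\item For even $n$, the number of ones in $\eta$ is $n/2+F$. A rotation by one column reverses $F$, so we may assume that $\eta$ and $\eta'$ have equally many ones.
\item For odd $n$, these two numbers have the same parity. The move on columns $n,1$ interchanges the patterns $00$ and $11$, so they can be made equal.
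\end{itemize}
In both cases we can reach $\eta=\eta'$, keeping $\sum h_x$ fixed modulo $M$. The moves (\ref{two}) then transform $h$ into $h'$.

Finally, a vacancy placed on top of a vertical chain in column $x$ raises $h_x$ by one. This raises $Q$ by one and, for even $g$, flips $\eta_x$. Choosing $x$ realizes any allowed step. Starting from the empty state, it also shows that every sector contains straight states. $\square$

Let $\lambda_a$ be the Perron eigenvalue of the class in sector $a$. It is the growth rate of the full coverings in that sector. We call $a$ \emph{dominant} if $\lambda_a=\lambda(0)=\max_b\lambda_b$. The reflection $y\to-y$ preserves $f$ and reverses $Q$, so sectors related by $Q\to-Q$ have equal eigenvalues.

\section{Exact results}
\label{res}

\subsection{High density limit}

A \emph{circuit} is a closed walk of exactly $g$ steps between sectors. Every sector lies on a circuit. Let $k$ be the largest number of dominant sectors on one circuit, so that $1\le k\le g$.

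\begin{theorem}\label{main}
For all $n,M\ge2$ and all sufficiently small $\delta=1-\rho>0$,
\begin{equation}
s(\rho)=s(1)-\frac{k}{g}\,\delta\ln\delta+\delta\,A(\delta^{1/L}),
\end{equation}
where $L$ is a positive integer and $A$ is analytic at $0$. If only one sector is dominant, then $k=1$ and one can take $L=1$.
\end{theorem}

\emph{Proof.} We first show that a closed walk of $v$ steps makes at most $vk/g$ visits to dominant sectors. Necessarily $v=jg$ for an integer $j$. For odd $g$, the walk repeats the unique circuit $j$ times.

For even $g$, split the walk into $j$ pieces that start at $Q=0$. At each $Q=0,\dots,g$, sort the $j$ fluxes in increasing order. From one $Q$ to the next, the $i$th smallest flux changes by at most one and changes parity, so it makes a step. The sorted lists at $Q=0$ and $Q=g$ coincide. We have thus rearranged the visits into $j$ circuits, which proves the claim.

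For $0<\epsilon\le1$, put
\[
R=[\lambda(0)+\epsilon-T(0)]^{-1},\qquad V=T(t)-T(0).
\]
Both matrices are nonnegative, and regrouping nonnegative terms gives
\[
\sum_{\ell\ge0}\frac{T(t)^\ell}{(\lambda(0)+\epsilon)^{\ell+1}}=\sum_{j\ge0}(RV)^jR .
\]
Hence $\lambda(t)<\lambda(0)+\epsilon$ if and only if $RV$ has spectral radius less than one.

The matrix $R$ is block diagonal in the sectors. By Lemma~\ref{class}, $\lambda_a$ is a simple eigenvalue of the block of sector $a$. So the entries of $R$ are $O(1/\epsilon)$ in dominant sectors and $O(1)$ in the others. Between states of the same class these orders are also lower bounds, because the block of a class is irreducible. Below, $c$ and $C$ denote positive constants that depend only on $n$ and $M$.

Expand $\mathrm{Tr}\,(RV)^j$ into at most $C^j$ terms. A term with $v\ge j$ vacancies, and with $d$ factors of $R$ in dominant sectors, is at most $C^jt^v\epsilon^{-d}$. It determines a closed walk of $v$ steps, so $d\le vk/g$. If $t\epsilon^{-k/g}\le1$, it follows that
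\[
\mathrm{Tr}\,(RV)^j\le(Ct\epsilon^{-k/g})^j .
\]
The spectral radius is therefore less than one when $\epsilon$ is a large enough multiple of $t^{g/k}$.

In the other direction, follow a circuit with $k$ dominant sectors, using the one-vacancy rows of Lemma~\ref{class}. This gives a diagonal entry of $(RV)^g$ of size at least $ct^g\epsilon^{-k}$. It exceeds one when $\epsilon$ is a small enough multiple of $t^{g/k}$. Thus, for small $t$,
\begin{equation}
ct^{g/k}\le\lambda(t)-\lambda(0)\le Ct^{g/k}.
\label{gap}
\end{equation}

The function $\lambda(t)$ is algebraic, so it has a convergent Puiseux expansion at $t=0$. By Eq.~(\ref{gap}), the first correction has exponent $g/k$ and a positive coefficient. Equation~(\ref{inv}) now gives the expansion of $s$.

If one sector is dominant, then $k=1$ and $\lambda(0)$ is a simple eigenvalue of $T(0)$. The number of vacancies on any cycle of states is a multiple of $g$, so the characteristic polynomial depends on $t$ only through $t^g$. Hence $\lambda$ is analytic in $t^g$. The derivation of Eq.~(\ref{inv}) with $\xi=t^g$ gives $L=1$. $\square$

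\begin{corollary}\label{cor}
One always has $\varphi\ge1/g$. If $n$ and $M$ are coprime, then $\varphi=1$, and $s+\delta\ln\delta$ is analytic at $\delta=0$. For any odd $g$, the rule (\ref{rule}) holds if and only if the neutral sector is the only dominant one.
\end{corollary}

Indeed, for $g=1$ there is only one sector. For odd $g$, the integer $k$ is the number of dominant charges, and nonzero charges come in pairs $\pm Q$.

\subsection{Widths two and three}

\begin{theorem}\label{narrow}
For $n=2,3$ and every $M\ge2$, the neutral sector is the only dominant one. Hence $\varphi=1/\gcd(n,M)$.
\end{theorem}

By Corollary~\ref{cor} we may assume $M=nm$ with $m$ an integer. Write $\lambda_0$ for the neutral eigenvalue and $\lambda_1$ for that of charge $1$. By reflection symmetry it suffices to show $\lambda_1<\lambda_0$. In a covering of charge $1$, every cut is crossed by a chain.

\emph{Width two.} A zigzag chain fills $m$ rows, with two choices of horizontal bond in each. Hence $\lambda_0^m\ge2^m$.

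At charge $1$, no chain crosses a cut twice, since its U-turn would leave the next cut uncrossed. Suppose a cut is crossed by a single chain, which has $r$ sites above it. Then $r$ is odd. Either this chain takes both sites of the next row, in two ways, or a new chain starts beside it. In the latter case both run vertically until the old one ends, and the new one is then alone. Each chain therefore offers at most $1+2+\dots+2^{m-1}$ choices, and there is one chain per $m$ rows. So $\lambda_1^m\le2^m-1$.

\emph{Width three.} We now describe each chain that crosses a cut by its number $r$ of sites above the cut and by its type:
\begin{itemize}
\item $I_r$: it crosses once;
\item $U_r$: it crosses twice, with both ends above;
\item $D_r$: it crosses twice, with both ends below;
\item $S_r$: it crosses three times.
\end{itemize}
A cut is described by a product of these symbols, with at most three crossings in all. At charge $1$ the indices add up to $1$ modulo $3$. Each row is a triangle, so the positions of the crossings do not matter.

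Put $J=I_{M-1}$, and mark each chain that starts in the new row by a factor $\kappa$. Assigning the three new sites to chains, and then choosing the horizontal bonds, gives
\begin{align*}
I_r\to{}&2I_{r-3}+S_{r-3}+4D_{r-3}\\
&+2\kappa(I_{r-2}+D_{r-2})J\\
&+\kappa I_{r-1}(U_{M-2}+2I_{M-2}+D_{M-2}+\kappa JJ),\\
S_r\to{}&2I_{r-3}+S_{r-3}+2D_{r-3},\\
U_r\to{}&2U_{r-3}+4I_{r-3}+S_{r-3}+2D_{r-3}\\
&+\kappa(U_{r-2}+2I_{r-2})J,\\
D_r\to{}&2D_{r-3}+\kappa D_{r-2}J,\\
I_rI_{r'}\to{}&(I_{r-2}+D_{r-2})I_{r'-1}\\
&+I_{r-1}(I_{r'-2}+D_{r'-2})+\kappa I_{r-1}I_{r'-1}J,\\
I_rU_{r'}\to{}&I_{r-1}(U_{r'-2}+2I_{r'-2}),\\
I_rD_{r'}\to{}&I_{r-1}D_{r'-2}.
\end{align*}
For three symbols $I$, each index decreases by one. The symbol $I_0$ denotes a finished chain and is erased, as is a $D_0$ that comes from a $D$. Any other symbol whose index is below its number of crossings makes the term vanish. These rules overcount only certain ways of finishing a chain, which is harmless for an upper bound.

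For $m=1$ and $\kappa=1$, the rules at charge $1$ are
\[
I_1\to2I_1+I_2I_2,\quad I_2I_2\to2I_1+I_1I_1I_2,\quad I_1I_1I_2\to I_1 .
\]
Hence $\lambda_1^3=2\lambda_1^2+2\lambda_1+1$, so $\lambda_1<3$. Horizontal trimers give $\lambda_0\ge3$.

Let $m\ge2$. Stacking blocks of $m$ rows gives $\lambda_0^m\ge H_m$, where $H_m$ counts the Hamiltonian paths of one block. These numbers are known \cite{oeis}, and they also follow from the rules above. The first row produces $(U,I,S,D)$ in $(3,6,3,6)$ ways. Intermediate rows act by the terms without $\kappa$. The last row closes the four types in $(2,2,2,1)$ ways. This gives $H_2,\dots,H_5=30,144,588,2160$. The recursion has eigenvalues $3,2,2,0$, and therefore
\begin{equation}
H_m=128\cdot3^{m-2}-(21m+57)2^{m-2}\quad(m\ge3).
\end{equation}
In particular $H_m/3^m$ increases with $m$.

To bound $\lambda_1$, put $\theta=10/11$ and define
\begin{align*}
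u&=6\left[1-(2/3)^{m-1}\right],\\
K_j&=\frac13\Big(u+2.3+7\sum_{i=1}^{j}\theta^{3i}\Big),\qquad \kappa=1/K_{m-1}.
\end{align*}
Then $2\le u<6$ and $\kappa\le1/3$. Give the cuts the positive weights
\begin{align*}
w(I_{3j+1})&=w(S_{3j+1})=\kappa K_j\le1,\\
w(U_{3j+1})&=6\left[1-(2/3)^j\right]\le u,\\
w(D_r)&=\kappa\theta^r/4,\\
w(I_rI_{r'})&=\theta^{\min(r,r')},\\
w(I_rU_{r'})&=1.4\,\theta^{\min(r,r')}+(u-1.4)\,3^{-r},\\
w(I_rD_{r'})&=3^{-\min(r,\lceil r'/2\rceil)},\\
w(I_rI_{r'}I_{r''})&=3^{-\min(r,r',r'')}.
\end{align*}
When a chain finishes, the last four formulas with that index set to zero bound the weight of the remaining cut from above.

We claim that in every rule the total weight on the right is at most three times the weight on the left. Note that $\theta^{-2}=1.21$ and $\theta^{-3}=1.331$.

(i) For $ID$ and $III$ the claim is immediate. For $IU$ it follows from $(1.4+2)\cdot1.21<3\cdot1.4$.

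(ii) For $I_rI_{r'}$, take $r\le r'$. If $r=1,2,3,4$, then $r'\ge3,2,4,6$, respectively. The right side is at most $2.34$, $2.36$, $2.11$, $2.04$, and each of these is less than $3\theta^r$. For $r\ge5$ the right side is at most
\[
2.42\,\theta^r+2\cdot3^{1-\lceil r/2\rceil}+3^{-r}.
\]
This is less than $3\theta^r$ for $r=5,6$, and the inequality persists under $r\to r+2$.

(iii) For $D_4$ we need $1/3\le3\theta^4/4$, which holds. For $r\ge7$ we need $3^{1-\lceil r/2\rceil}\le0.0845\,\theta^r$. This holds at $r=7$ and persists under $r\to r+3$.

(iv) For $U_r$ we have $3w(U_r)-2w(U_{r-3})=6$, with $w(U_1)=0$. The terms $4I_{r-3}+S_{r-3}$ weigh at most $5$. The rest weighs at most $\kappa$ times
\[
3.4\,\theta^{r-2}+4.6\cdot3^{-5}+\tfrac12\theta^{r-3}\mathbf 1_{r\ge7},
\]
and this expression is less than $3$.

(v) For $I_1$ the right side is at most
\[
\kappa\left(u+2+\theta^4/12+\theta^5/3\right)<3\kappa K_0 .
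\]
For $I_r$ with $4\le r\le M-2$, it is at most $3w(I_{r-3})$ plus $\kappa$ times
\[
(5.6+1.21\cdot\mathbf 1_{r\ge7})\,\theta^{r-1}+7\cdot3^{-\lceil r/2\rceil}+15\cdot3^{-r}.
\]
This expression is less than $7\theta^{r-1}$ for $r=4,7$, and hence for all larger $r\equiv1\pmod3$. That is the required bound, since $3w(I_r)-3w(I_{r-3})=7\kappa\theta^{r-1}$. The rule for $S_r$ has a smaller right side.

By the claim, the coverings of $\ell$ rows, weighted by $\kappa$ per chain, have total weight $O(3^\ell)$. Each contains $\ell/m+O(1)$ chains. Hence $\lambda_1^m\le3^mK_{m-1}$. Table~\ref{tab} shows that $K_{m-1}<H_m/3^m$ for every $m\ge2$, which proves Theorem~\ref{narrow}. $\square$

\begin{table}[h]
\caption{The two bounds for $n=3$, $M=3m$, evaluated from their closed formulas. The last column uses $K_{m-1}<(8.3+7/0.331)/3$.}
\label{tab}
\begin{tabular}{lccccc}\hline\hline
$m$&2&3&4&5&$\ge6$\\\hline
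$K_{m-1}<$&3.19&4.95&6.24&7.18&9.82\\
$H_m/3^m>$&3.33&5.33&7.25&8.88&10.2\\\hline\hline
\end{tabular}
\end{table}

\subsection{Polymers}

For $M=\infty$, one chain runs through the whole stripe. Following Derrida \cite{der}, a state is an odd set of occupied bonds. One of them is connected to $y=-\infty$, and the others are paired below the cut. We again identify rotated states, and keep those reachable from the state $o$ with a single bond. Explicit row moves have recently been used to prove irreducibility of Hamiltonian transfer matrices on stripes with walls \cite{ham}. Our argument for the periodic stripe is of the same kind.

\begin{theorem}
For $M=\infty$ and every odd $n\ge3$, the function $s+\delta\ln\delta$ is analytic at $\delta=0$. In particular $\varphi=1$.
\end{theorem}

\emph{Proof.} We show that any set of $j\ge3$ bonds, with $j$ odd and any pairing, can be reduced to $j-2$ bonds without vacancies or rings. Let the bonds be at $x_1,\dots,x_j$ in cyclic order. A strand \emph{sweeps} an adjacent gap if it runs horizontally through it and leaves upwards from its last site. If the gap is empty, the strand goes straight up.

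(a) Suppose three bonds are consecutive. The middle one is not paired with at least one of its neighbors. Join these two, and let the other $j-2$ strands sweep the remaining $j-2$ gaps.

(b) Suppose $x_2=x_1+1$. Let $x_2$ sweep to the right, $x_3$ go straight up, and all others sweep to the left. This produces three consecutive bonds.

(c) Otherwise every gap is nonempty. Since $n-j$ is even and $j$ is odd, some gap has even size, say the one between $x_1$ and $x_2$. In a first row, fill it with a new arch, send $x_1$ straight up, and let the other old strands sweep to the right. In a second row, join $x_1$ to the adjacent end of the arch, and let all other strands sweep to the left. The net effect is $x_1\to x_1+2$. Repeating this leads to case (b).

Thus every state leads to $o$ by vacancy-free rows. Let $\Lambda$ be the Perron eigenvalue of the class of $o$.

Take any vacancy-free sequence of $\ell$ rows, and complete it above to a single bond. Seen from above, its bottom cut then has one bond connected to the top and the others paired. The same reduction completes it below to a single bond. Only a bounded number of rows has been added, so all entries of $T(0)^\ell$ are $O(\Lambda^\ell)$.

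Another class with Perron eigenvalue at least $\Lambda$ would lead to $o$, and would give at least $c\,\ell\Lambda^\ell$ sequences. So no such class exists, and $\lambda(0)=\Lambda$ is simple. Its left and right eigenvectors are nonnegative, and positive at $o$. A single strand can cover $n-1$ sites of a row, so $T'_{oo}(0)>0$. Hence $\lambda(t)$ is analytic at $0$ with $\lambda'(0)>0$, and Eq.~(\ref{inv}) applies with $N=L=1$. $\square$

\subsection{Chains with conformational energies}

Give each conformation of a finite chain a positive weight, invariant under the symmetries of the stripe. The weight is included in $T$ when the chain is completed, and $s$ now denotes minus the reduced free energy per site. Lemma~\ref{class}, Theorem~\ref{main} and Corollary~\ref{cor} hold with the same proofs. In particular $\varphi=1$ for coprime $n$ and $M$, whatever the weights. For larger $g$, the integer $k$ can depend on them.

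\begin{proposition}\label{wt}
(i) For all $n$ and $M$, one has $\varphi=1/g$ if each vertical bond has a sufficiently small weight $\omega$.
(ii) If $g\ge3$ and $M\ge2n$, there are weights for which $\varphi=2/g$.
\end{proposition}

\emph{Proof.} (i) Outside the neutral sector every cut is crossed, so $\lambda_a\le C\omega$. A block of $\alpha=M/g$ rows can be covered by dividing a row-by-row zigzag into chains, using at most $\alpha-1$ vertical bonds. So the neutral eigenvalue is at least $\omega^{1-1/\alpha}$, which is larger for small $\omega$.

(ii) Divide an infinite row-by-row zigzag into chains so that $Q=1$. Give these conformations and their symmetric images the weight $W$, and all others the weight $1$. Each favored chain contains a whole row. It is then the only chain that can cross the cut below that row, so it fixes the sector: $Q=\pm1$, with $f=1$ if $g$ is even. These two sectors have eigenvalue at least $W^{n/M}$, while the other eigenvalues do not depend on $W$. For large $W$ exactly these two are dominant. They are distinct and lie on a common circuit, so $k=2$. $\square$

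\subsection{Low density limit}

The low density form proposed in Ref.~\cite{dos} is the first term of the ordinary virial expansion, which we recall for completeness. Give vacancies weight $1$, and give each chain the weight $z^M$ when it is completed. At $z=0$ the only cycle is the loop at the empty state. The leading eigenvalue is thus simple, and analytic in $z^M$. Its logarithm per site is $bz^M+O(z^{2M})$, where $b$ is the number of chain conformations per site. Hence
\begin{equation}
s(\rho)=-\frac{\rho}{M}\ln\frac{\rho}{Mb}+\frac{\rho}{M}+O(\rho^2).
\end{equation}

\section{Conclusions}
\label{con}

The high-density amplitude of flexible $M$-mers on a stripe is $k/\gcd(n,M)$. Full coverings have no invariants other than the charge and, for even $n$ and $M$, the flux. Each vacancy advances the charge by one, so $g$ vacancies are needed to return to a sector. If only one sector is dominant, these $g$ vacancies form a bound group, and the entropy of placing such groups gives the amplitude $1/g$. Further dominant sectors on the circuit let the group break into $k$ freely moving parts.

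This proves the rule of Dantas, de Oliveira and Stilck for all coprime pairs, which make up a fraction $6/\pi^2$ of all pairs $(n,M)$, and for all chain lengths on widths two and three. For $M\ge3$, $n\ge4$ and $g>1$, we have proved the asymptotic form and the formula for $\varphi$, but not that $k=1$. It would suffice to show that the neutral sector is strictly dominant. Proposition~\ref{wt} shows that this cannot follow from symmetry and conservation laws alone. The infinite chain on even widths also remains open.

\end{document}
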